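\documentclass{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[sort,numbers,square]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]

\title{Mutual Information under Local Privacy:\\ The Exact Bound by Posterior Rounding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wang et al.\ (2016) determined the largest mutual information between a uniform secret on $d$ values and a locally $\epsilon$-differentially private view of it. Their proof, like the recent one of Nam, Park and Lee, reduces to extremal mechanisms and then symmetrizes. We prove the full theorem without either step. Given a posterior $p$, we round the masses above $e^{-H(p)}$ up to $e^\epsilon\min p$, round the others down to $\min p$, and normalize. A comparison of signs and one use of Gibbs' inequality show that the entropy has not increased. The exact bound follows for every domain size, privacy level and output space.
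\end{abstract}

\section{Introduction}\label{sec:intro}
Under local differential privacy \citep{warner,klnrs,djw}, each data provider randomizes a secret value before anyone else sees it. A basic question is how much information the published value can retain. For a uniformly distributed secret, Wang et al.\ \citep[Theorem 2.1]{wang} found the exact answer at every privacy level, and showed that their $k$-subset mechanism attains it.

The difficulty lies in the upper bound, because a mechanism may have any number of outputs. The existing proofs \citep{wang,nam} handle this with a structure theorem, which says that it suffices to consider \emph{staircase} mechanisms \citep{kov}. They then use symmetry to reduce the resulting optimization over exponentially many weights to the choice of one integer.

\textbf{Our contributions.}\,\,\, We replace the structure theorem and the symmetrization by one explicit comparison between two probability vectors (Lemma \ref{lem:round}). The proof uses no extreme points, convex decomposition, linear program or data processing inequality, and it does not need to know in advance that an optimal mechanism exists. The same comparison also bounds how far any given mechanism falls short of the optimum. The theorem and the $k$-subset mechanism are due to Wang et al.; what we contribute is the argument for the upper bound.

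\section{Mutual Information}\label{sec:bound}
Fix $\epsilon>0$ and let the secret $X$ be uniform on $\mathcal{X}=\{0,\dots,d-1\}$. A mechanism $Q$ draws a view $Z$ from $Q(\cdot|X)$ on an arbitrary measurable space. It is \emph{locally $\epsilon$-differentially private}, written $Q\in M_\epsilon$, if
\begin{equation}\label{eq:ldp}
Q(A|x)\leq e^\epsilon Q(A|x')\qquad\text{for all events $A$ and all $x,x'\in\mathcal{X}$.}
\end{equation}

Logarithms are natural, and $H(p)=-\sum_x p(x)\log p(x)$. Let $p_z$ be the posterior distribution of $X$ given $Z=z$. Since the prior is uniform, $p_z(x)$ is proportional to the likelihood $Q(z|x)$. Hence, for $Q\in M_\epsilon$,
\begin{equation}\label{eq:posterior}
I(X;Z)=\log d-\mathbb{E}\,H(p_Z),\qquad \max_x p_Z(x)\leq e^\epsilon\min_x p_Z(x)\quad\text{almost surely.}
\end{equation}
When $Z$ is not discrete, likelihoods are read as densities (Appendix \ref{app:density}).

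Our one tool is Gibbs' inequality. For positive distributions $p$ and $q$ on $\mathcal{X}$,
\begin{equation}\label{eq:gibbs}
H(q)\leq-\sum_x q(x)\log p(x),
\end{equation}
because $\log t\leq t-1$ gives $\sum_x q(x)\log\frac{p(x)}{q(x)}\leq\sum_x(p(x)-q(x))=0$.

\subsection{Exact Bound}
For real $k\in[0,d]$, put
\[
I_k=\frac{k e^\epsilon\log\frac{d e^\epsilon}{k e^\epsilon+d-k}+(d-k)\log\frac{d}{k e^\epsilon+d-k}}{k e^\epsilon+d-k},
\qquad\text{and let}\qquad
\beta=\frac{(\epsilon e^\epsilon-e^\epsilon+1)\,d}{(e^\epsilon-1)^2}.
\]

\begin{theorem}[Wang et al.\ \citep{wang}]\label{thm:main}
If $X$ is uniform on $d$ values and $\epsilon>0$, then
\[
\sup_{Q\in M_\epsilon}I(X;Z)=\max\{I_{\lfloor\beta\rfloor},\,I_{\lceil\beta\rceil}\},
\]
and the supremum is attained.
\end{theorem}

\subsection{Proof and Mechanism}\label{sec:proof}

\textbf{Two-level distributions.}\,\,\,
For $S\subseteq\mathcal{X}$ of size $k$, let $w_S$ equal $e^\epsilon$ on $S$ and $1$ elsewhere, and normalize it to the distribution $q_S=w_S/(ke^\epsilon+d-k)$. The definition of $I_k$ says exactly that
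\begin{equation}\label{eq:Ik}
I_k=\sum_x q_S(x)\log\big(d\,q_S(x)\big)=\log d-H(q_S).
\end{equation}

\textbf{Posterior rounding.}\,\,\,
Every posterior can be rounded to some $q_S$ without gaining entropy. The threshold is set by the entropy of the posterior itself.

\begin{lemma}\label{lem:round}
Let $p$ be a distribution on $\mathcal{X}$ with $\max p\leq e^\epsilon\min p$, and let $S=\{x: p(x)>e^{-H(p)}\}$. Then
\[
H(p)\;\geq\;-\sum_x q_S(x)\log p(x)\;\geq\;H(q_S).
\]
\end{lemma}

\begin{proof}
Put $m=\min p>0$ and $\ell(x)=\log p(x)+H(p)$. On $S$ we have $\ell>0$ and $m w_S=e^\epsilon m\geq p$. Off $S$ we have $\ell\leq0$ and $m w_S=m\leq p$. So, term by term,
\[
\sum_x m\,w_S(x)\,\ell(x)\;\geq\;\sum_x p(x)\,\ell(x)\;=\;0.
\]
As $q_S$ is a positive multiple of $m w_S$, we get $\sum_x q_S(x)\ell(x)\geq0$, which is the first inequality. The second is \eqref{eq:gibbs}.
\end{proof}

Apply the lemma to $p_Z$. By \eqref{eq:posterior} and \eqref{eq:Ik}, every $Q\in M_\epsilon$ satisfies
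\begin{equation}\label{eq:upper}
I(X;Z)\leq\max\{I_0,I_1,\dots,I_d\}.
\end{equation}

\textbf{Subset size.}\,\,\,
Put $y=\frac{d}{d+k(e^\epsilon-1)}$ and $c=\frac{\epsilon e^\epsilon}{e^\epsilon-1}$. Then
\[
I_k=\log y+\frac{\epsilon k e^\epsilon}{d+k(e^\epsilon-1)}=\log y+c\,(1-y).
\]
The right side has derivative $1/y-c$, so it increases for $y<1/c$ and decreases for $y>1/c$. Now $y$ is decreasing in $k$, and it equals $1/c$ at $k=d\,\frac{c-1}{e^\epsilon-1}=\beta$. Also $0<\beta<d$, since $1-e^{-\epsilon}<\epsilon<e^\epsilon-1$ gives $1<c<e^\epsilon$. Thus $I_k$ increases on $[0,\beta]$ and decreases on $[\beta,d]$, and the maximum in \eqref{eq:upper} occurs at $\lfloor\beta\rfloor$ or $\lceil\beta\rceil$.

\textbf{Attainment.}\,\,\,
Take any set $S$ of the maximizing size $k$. Draw $N\sim q_S$ independently of $X$, and publish
\[
Z=X+N \bmod d.
\]
The likelihoods $Q(z|x)=q_S(z-x)$ lie within a factor $e^\epsilon$ of one another, so $Q\in M_\epsilon$. The view $Z$ is uniform, so $I(X;Z)=H(Z)-H(Z|X)=\log d-H(q_S)=I_k$. This completes the proof of Theorem \ref{thm:main}.\qed

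\subsection{Optimality of Existing Mechanisms}
This subsection is not needed for the theorem. Keeping the slack in Gibbs' inequality tells us which other mechanisms are optimal. Write $I^*$ for the value in Theorem \ref{thm:main}, and $D(q\|p)=\sum_x q(x)\log\frac{q(x)}{p(x)}$.

\begin{corollary}\label{cor:gap}
Let $Q\in M_\epsilon$, and let $S(z)=\{x:p_z(x)>e^{-H(p_z)}\}$. Then
\[
I^*-I(X;Z)\;\geq\;\mathbb{E}\big[I^*-I_{|S(Z)|}\big]+\mathbb{E}\,D\big(q_{S(Z)}\,\|\,p_Z\big).
\]
Moreover, $Q$ is optimal if and only if its posterior almost surely belongs to $\{q_S: I_{|S|}=I^*\}$.
\end{corollary}

Appendix \ref{app:gap} gives the proof. We apply the criterion to the mechanism of Wang et al., which was also introduced by Ye and Barg \citep{yebarg} for distribution estimation.

\begin{definition}[$k$-subset mechanism \citep{wang}]
On input $x$, the mechanism $Q^k$ outputs each set $S\subseteq\mathcal{X}$ of size $k$ with probability $Q^k(S|x)=d\,q_S(x)/\binom{d}{k}$.
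\end{definition}

The $d$ row sums of $Q^k$ are equal by symmetry and total $d$, so each is $1$. The likelihood of an output $S$ is proportional to $q_S$, so $Q^k\in M_\epsilon$ and the posterior given $S$ is $q_S$. Hence $Q^k$ retains information $I_k$, and it is optimal exactly when $I_k=I^*$. The case $k=1$ is $d$-ary randomized response.

\section{Related Work}\label{sec:related}

\textbf{Proofs of the exact bound.}\,\,\,
Wang et al.\ \citep{wang} start from the theorem of Kairouz, Oh and Viswanath \citep{kov} that some optimal mechanism has every likelihood vector proportional to a $w_S$. They average the weights over sets of equal size, check that the result is a mechanism with the same mutual information, and write that information as an average of the $I_k$. Our choice of subset size is their final optimization after a change of variable. Nam, Park and Lee \citep[Corollary 12 and Remark 7]{nam} recover the optimality of the $k$-subset mechanism from a description of the group-invariant channels that are maximal in the Blackwell order.

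The extremal approach can be shortened by treating one output at a time, a viewpoint that Shvets \citep[Appendix C]{shvets} takes for a second-moment objective. The shortest version we know expands $p/\min p$ over the vertices of the cube $[1,e^\epsilon]^d$, renormalizes the coefficients to obtain a mixture $p=\sum_S\alpha_S q_S$, and invokes concavity of entropy. That last step is \eqref{eq:gibbs} applied to every $q_S$ and averaged. This version still rests on the staircase decomposition. Lemma \ref{lem:round} removes the decomposition as well: it names one set $S$ and applies \eqref{eq:gibbs} once.

\textbf{Entropy under a ratio constraint.}\,\,\,
For distributions with $\max p\leq e^\epsilon\min p$, Cicalese, Gargano and Vaccaro \citep[Theorem 2]{cgv} proved by majorization that $\log d-H(p)\leq c-1-\log c$. The right side is $I_\beta$, so this gives the upper bound without the restriction to integer $k$. Sason \citep[Lemma 2]{sason}, also by majorization, reduced the exact minimum entropy to an optimization over one real parameter. Section \ref{sec:proof} shows that this minimum is $\log d-I^*$.

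\textbf{Thresholds and additive noise.}\,\,\,
The ingredients of our proof are classical. The sign comparison is the one behind the Neyman--Pearson lemma \citep{np}, and centering $\log p$ at its current mean is the linearization used in Dinkelbach's method for maximizing a ratio \citep{dinkelbach}. Sets defined by thresholds or halfspaces also describe optimal private tests \citep{ghazi,ravi}, where they are derived through staircase mechanisms. We have not seen the entropy threshold used to prove Theorem \ref{thm:main}. Additive noise modulo $d$ is a textbook symmetric channel \citep{cover}, and mechanisms supported on a design or on a group orbit of subsets appear in \citep{park,nam}. We claim no novelty for the attainment step.

\section{Conclusion}\label{sec:conclusion}
The exact mutual information bound under local privacy follows from rounding each posterior $p$ at the level $e^{-H(p)}$. No description of the extremal mechanisms is required, and the characterization of the optimal ones comes out as a consequence.

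\textbf{Limitation and future work.}\,\,\,
Our argument addresses mutual information only, whereas the structure theorems of \citep{kov,nam} cover many utilities at once. The uniform prior cannot be dropped from Theorem \ref{thm:main}. For $d=3$ and $e^\epsilon=3/2$ we have $I^*=I_1\approx0.0196$. Under the prior $(\frac12,\frac12,0)$, however, the binary-output mechanism with $Q(0|0)=\frac35$ and $Q(0|1)=Q(0|2)=\frac25$ retains $\log2-H(\frac25,\frac35)\approx0.0201$. We do not determine the maximum over all priors for a fixed $d$.

\section*{\centering\emph{Supplementary Materials}}
\appendix

\section{Proof of equation (\ref{eq:posterior}) for general output spaces}\label{app:density}
Let $\mu=\frac1d\sum_xQ(\cdot|x)$ be the law of $Z$, and let $f_x$ be the density of $Q(\cdot|x)$ with respect to $\mu$. Then $p_z(x)=f_x(z)/d$, and
\[
I(X;Z)=\int\frac1d\sum_x f_x\log f_x\,\mathrm{d}\mu=\log d-\mathbb{E}\,H(p_Z).
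\]
Applying \eqref{eq:ldp} to $A=\{f_x>e^\epsilon f_{x'}\}$ gives $\int_A(f_x-e^\epsilon f_{x'})\,\mathrm{d}\mu\leq0$, so $\mu(A)=0$. There are finitely many pairs $x,x'$, so the ratio bound holds almost surely.\qed

\section{Proof of Corollary \ref{cor:gap}}\label{app:gap}
The middle term in Lemma \ref{lem:round} equals $H(q_S)+D(q_S\|p)$. By \eqref{eq:Ik}, almost surely
\[
\log d-H(p_Z)\leq I_{|S(Z)|}-D\big(q_{S(Z)}\,\|\,p_Z\big).
\]
Taking expectations gives the stated inequality. The two quantities averaged on its right side are nonnegative. If $Q$ is optimal, both vanish almost surely, so $I_{|S(Z)|}=I^*$ and $p_Z=q_{S(Z)}$. Conversely, if $p_Z$ almost surely belongs to $\{q_S:I_{|S|}=I^*\}$, then \eqref{eq:posterior} and \eqref{eq:Ik} give $I(X;Z)=I^*$.\qed

\end{document}
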